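\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\Ia}{\mathcal{I}_t^{\alpha}}
\newcommand{\ML}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ninf}[1]{\|#1\|_{\infty}}
\newcommand{\nI}[1]{\|#1\|_{I_n}}

\title{Unconditionally energy stable and maximum bound preserving schemes of arbitrary order for the time fractional Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $p\ge2$ we construct an explicit exponential scheme of order $p$ for the time fractional Allen--Cahn equation. It preserves the maximum bound principle and the variational energy dissipation law of Liao, Tang and Zhou on every time mesh, with no condition on step sizes or step ratios. To our knowledge, earlier schemes with both properties were either conditional or of order at most $3/2$. The temporal error is estimated in the maximum norm for all initial data with values in $[-1,1]$, without any regularity assumption. The error constant is independent of the spatial grid and of the interface width, and stays bounded as the fractional order $\alpha\to1$. The new ingredient is a limiter that enforces the energy law without loss of order.

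We also show that the variational energy cannot be replaced by the original one. For every $\alpha\in(0,1)$ and every interface width, the equation has solutions with small trigonometric initial data whose Ginzburg--Landau energy is not monotone in time.
\end{abstract}

\section{Introduction}

We study structure preserving time discretizations of the time fractional Allen--Cahn (TFAC) equation
\begin{align}\label{TFAC}
\partial_t^\alpha u=\varepsilon^2\Delta u-f(u)\quad\text{in }\Omega=(0,L)^2,\qquad f=F',\quad F(u)=\tfrac14(1-u^2)^2,
\end{align}
with periodic boundary conditions. The Caputo derivative of order $\alpha\in(0,1)$ is $\partial_t^\alpha v:=\partial_t\mathcal I_t^{1-\alpha}(v-v(0))$, where
\[
(\mathcal I_t^\mu v)(t):=(\omega_\mu*v)(t)=\int_0^t\omega_\mu(t-s)v(s)\zd s,\qquad \omega_\mu(t):=t^{\mu-1}/\Gamma(\mu).
\]
Equation \eqref{TFAC} is the fractional gradient flow $\partial_t^\alpha u=-\frac{\delta E}{\delta u}$ of the energy
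\[
E[u]:=\int_\Omega\Big(\frac{\varepsilon^2}2|\nabla u|^2+F(u)\Big)\zd\mathbf x .
\]
In the classical case $\alpha=1$, solutions obey the maximum bound principle (MBP), meaning that $|u|\le1$ if this holds initially, and the dissipation law
\begin{align}\label{EDL}
E[u](t)\le E[u](s)\quad\text{for }t>s .
\end{align}
For $\alpha<1$ the MBP persists, and so does \eqref{EDL} with $s=0$ \cite{TYZ,DYZ}. Whether \eqref{EDL} holds in full was left open in \cite{TYZ,LTZ}. Fritz \cite{Fritz} recently constructed a semiconvex energy on $\mathbb R^2$ that is not monotone along its gradient flow of order $1/2$. That energy is built around a prescribed trajectory, so the example does not decide the question for \eqref{TFAC}.

\subsection{The variational energy law and earlier schemes}

Liao, Tang and Zhou \cite{LTZ} found a substitute for \eqref{EDL}, namely
\begin{align}\label{VEL}
\frac{\mathrm d\mathcal E_\alpha}{\mathrm dt}+\frac12\omega_\alpha(t)\big\|\tfrac{\delta E}{\delta u}\big\|^2\le0,
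\qquad \mathcal E_\alpha[u]:=E[u]+\frac12\Ia\big\|\tfrac{\delta E}{\delta u}\big\|^2 ,
\end{align}
which becomes the classical law at $\alpha=1$. Their nonlinear Crank--Nicolson scheme satisfies a discrete form of \eqref{VEL} on any mesh. Its MBP is obtained under the condition
\[
\tau_n^\alpha\le\min\Big\{\frac12,\frac{h^2}{2\varepsilon^2}\Big\}\frac{\alpha\,\Gamma(1+\alpha)}{(1+\tau_n/\tau_{n-1})^{1-\alpha}},
\]
where $\tau_n$ is the time step and $h$ the grid size. The order $1+\alpha$ is observed numerically, and the design of a second order scheme with both properties is posed as a problem.

Later work has gained either accuracy or unconditional stability. The second order Alikhanov scheme preserves the MBP \cite{LTZjcp} and an asymptotically compatible energy law \cite{LZS}, under a lower bound on the step ratios and a step restriction depending on $h/\varepsilon$. The linear second order schemes of \cite{ZF,ZZF} also need a step restriction for the MBP. The implicit L1 scheme satisfies a variational energy law on nonuniform meshes \cite{LZW}. The closest result to ours is due to Hou, Qiao and Tang \cite{HQT}. Their linear L1 schemes preserve both properties unconditionally, with order up to $\min\{1+\alpha,2-\alpha\}\le3/2$. For $\alpha=1$, Quan, Wang, Zheng and Zhou \cite{QWZZ} obtained exponential schemes of any order with an unconditional MBP; beyond second order, their energy law requires a step restriction.

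\subsection{Summary of main results}

\begin{itemize}
\item For each $p\ge2$ and $\alpha\in(0,1]$ we give an explicit scheme, with a bounded number of stages per step, that preserves the MBP and the law \eqref{VEL} on every time mesh (Theorems \ref{thm:mbp} and \ref{thm:energy}). At $\alpha=1$ it dissipates the original energy unconditionally.
\item We prove a maximum norm error bound on every time mesh, uniformly in $h$, $\varepsilon$ and the initial data (Theorem \ref{thm:error}). On suitably graded meshes it gives order $p$ (Corollary \ref{cor:graded}).
\item We show that \eqref{EDL} is false for \eqref{TFAC}, for all $\alpha\in(0,1)$ and $\varepsilon,L>0$ (Theorem \ref{thm:counter}). Hence no convergent scheme can dissipate the original energy for all data (Corollary \ref{cor:noscheme}).
\end{itemize}

Several components of the scheme are known. Stabilized exponential integrators are surveyed in \cite{DJLQ}, and fractional exponential integrators appear in \cite{GP,LM}. Our predictor is the fractional version of the rescaled iteration of \cite{QWZZ}, whose rescaling is of the type used in \cite{ZS}. The low order method is a convex splitting \cite{Eyre}, and blending high and low order methods goes back to flux-corrected transport \cite{Zalesak}. What is new is the choice of the blending weights from the local energy defects, and the proof that this choice restores the energy law at no cost in order (Lemmas \ref{lem:limiter} and \ref{lem:level}).

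Section 2 defines the scheme and proves its two structural properties. Section 3 contains the error analysis, and Section 4 the counterexample. Section 5 lists some remaining questions. Two regularity lemmas are proved in the appendix.

\section{Numerical schemes}

In Sections 2 and 3 we allow $0<\alpha\le1$, with $\partial_t^1=\partial_t$. The mesh $0=t_0<t_1<\dots<t_N=T$ is arbitrary, and $\tau_n:=t_n-t_{n-1}$, $I_n:=(t_{n-1},t_n]$.

As in \cite{LTZ}, let $D_h$ be the five-point Laplacian on a uniform periodic grid of size $h$. The value of a grid function $w$ at the grid point $x$ is $w_x$. Products and scalar functions act pointwise, and $\one$ is the constant grid function $1$. We write
\[
\langle v,w\rangle:=h^2\sum_xv_xw_x,\quad \|w\|^2:=\langle w,w\rangle,\quad \ninf w:=\max_x|w_x|,\quad \nI w:=\sup_{t\in I_n}\ninf{w(t)} .
\]
Throughout, the initial value satisfies $\ninf{u^0}\le1$.

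\subsection{Stabilized form and solution operators}

Put $B:=3I-\varepsilon^2D_h$, $g(z):=4z-z^3$ and $\Phi(z):=2z^2-z^4/4$. Then $\Phi'=g$ and
\begin{align}\label{g}
|g|\le3,\qquad 1\le g'\le4\qquad\text{on }[-1,1].
\end{align}
The semidiscrete equation and its energy are
\begin{gather}
\partial_t^\alpha u_h+Bu_h=g(u_h),\qquad u_h(0)=u^0,\label{semi}\\
E_h[w]:=-\frac{\varepsilon^2}2\langle D_hw,w\rangle+\langle F(w),\one\rangle=\frac12\langle Bw,w\rangle-\langle\Phi(w),\one\rangle+\frac{L^2}4.\label{Eh}
\end{gather}
With the Mittag-Leffler function $\ML_{\alpha,b}(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+b)$, define
\[
S(t):=\ML_{\alpha,1}(-t^\alpha B),\qquad K(t):=t^{\alpha-1}\ML_{\alpha,\alpha}(-t^\alpha B),
\]
so that $S'=-KB$. For a bounded source $G$, the solution of $\partial_t^\alpha U+BU=G$ with $U(0)=u^0$ is
\begin{align}\label{duhamel}
U(t)=S(t)u^0+(K*G)(t).
\end{align}

Pollard's theorem \cite{Pollard} states that $\ML_{\alpha,1}(-z)=\int_0^\infty e^{-rz}\zd\mu(r)$ for $z\ge0$, where $\mu$ is a probability measure (the unit mass at $1$ if $\alpha=1$). Since $\ML_{\alpha,\alpha}=\alpha\ML_{\alpha,1}'$, it follows that
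\begin{align}\label{subord}
S(t)=\int e^{-rt^\alpha B}\zd\mu(r),\quad K(t)=\alpha t^{\alpha-1}\int re^{-rt^\alpha B}\zd\mu(r),\quad \alpha\int r\zd\mu(r)=\frac1{\Gamma(\alpha)}.
\end{align}

\begin{lemma}\label{lem:linear}
We have $\ninf{K(t)}\le\omega_\alpha(t)$. If $\ninf G\le3$ on $(0,t]$, then the function \eqref{duhamel} satisfies $\ninf{U(t)}\le1$.
\end{lemma}
\begin{proof}
The off-diagonal entries of $B$ are nonpositive and $B\one=3\cdot\one$. So $e^{-sB}$ has nonnegative entries and row sums $e^{-3s}$. By \eqref{subord}, $S$ and $K$ have nonnegative entries and $\ninf K\le\omega_\alpha$. Integrating $S'\one=-3K\one$ gives $S(t)\one+3\int_0^tK(s)\one\zd s=\one$, which proves the second claim.
\end{proof}

By \eqref{g} and Lemma \ref{lem:linear}, the Picard iterates for $u_h=Su^0+K*g(u_h)$ stay in the unit ball and converge. Thus \eqref{semi} has a global solution, and $\ninf{u_h}\le1$.

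\subsection{An exponential scheme with an energy limiter}

Fix integers $p\ge2$ and $m\ge q/\alpha$, where $q:=p-1$. The numerical solution is the function \eqref{duhamel} for a piecewise polynomial source $G$, which we construct one interval at a time. We write $u^n:=U(t_n)$.

Suppose that $G$ is known on $(0,t_{n-1}]$. A trial source $Q$ on $I_n$ produces the trial solution
\[
W[Q](t):=S(t)u^0+\int_0^{t_{n-1}}K(t-s)G(s)\zd s+\int_{t_{n-1}}^tK(t-s)Q(s)\zd s,\qquad t_{n-1}\le t\le t_n .
\]
Its \emph{energy defect} is the grid function
\begin{align}\label{defect}
d[Q]:=\int_{I_n}\big(Q-g(W[Q])\big)W[Q]'\zd t=\int_{I_n}Q\,W[Q]'\zd t-\Phi\big(W[Q](t_n)\big)+\Phi(u^{n-1}).
\end{align}
We call $Q$ \emph{admissible} if $\langle d[Q],\one\rangle\le0$.

Let $\Pi$ be interpolation in time by polynomials of degree $q$ at the nodes $s_j:=t_{n-1}+j\tau_n/q$, $0\le j\le q$. For a polynomial $P$ and a function $w$, define the rescaling and the nodal oscillation
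\[
(\mathcal RP)_x:=\frac{P_x}{\max\{1,\frac13\sup_{I_n}|P_x|\}},\qquad
\chi_x(w):=\Big(\sum_{j=1}^q\big(w_x(s_j)-w_x(s_{j-1})\big)^2\Big)^{1/2}.
\]
One time step has three parts.

\medskip\noindent\textbf{Step 1 (prediction).} Compute
\begin{align}\label{predict}
P^0:=g(u^{n-1}),\qquad P^k:=\mathcal R\,\Pi\,g\big(W[P^{k-1}]\big)\quad\text{for }1\le k\le m,
\end{align}
and set $P:=P^m$, $W:=W[P]$ and $\chi_x:=\chi_x(W)$.

\medskip\noindent\textbf{Step 2 (weights).} With $\rho:=\max_{0\le j\le q}\ninf{P(s_j)-g(W(s_j))}$, set
\begin{align}\label{weights}
\beta:=\max\Big\{\rho,\ \max_{x:\,\chi_x>0}\min\Big\{\chi_x,\frac{4d_x[P]}{\chi_x}\Big\}\Big\},\qquad
\theta^*_x:=\begin{cases}1,&\chi_x\le\beta,\\ \beta/\chi_x,&\chi_x>\beta.\end{cases}
\end{align}
If all $\chi_x$ vanish, then $\beta:=\rho$.

\medskip\noindent\textbf{Step 3 (blending).} For a grid function $\theta$ with values in $[0,1]$, define $Q_\theta$ and $W_\theta:=W[Q_\theta]$ successively for $j=1,\dots,q$ by
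\begin{align}\label{blend}
Q_\theta(t):=(1-\theta)P(t)+\theta\,g\big(W_\theta(s_{j-1})\big)\quad\text{for }s_{j-1}<t\le s_j .
\end{align}
On $I_n$, let $G$ be the first admissible source in the list $Q_0=P$, $Q_{\theta^*}$, $Q_{\one}$.

\medskip
The recursion \eqref{blend} is explicit, because $W_\theta(s_{j-1})$ depends only on the source up to time $s_{j-1}$. A step therefore uses at most $m+3$ trial solutions, and no nonlinear system is solved.

No quadrature is needed either. Every source is a finite sum of terms $c\,(t-s)_+^l/l!$ with grid functions $c$, and the convolution of $K$ with such a term is
\begin{align}\label{closed}
(t-s)_+^{\alpha+l}\,\ML_{\alpha,\alpha+l+1}\big(-(t-s)_+^\alpha B\big)c .
\end{align}
Repeated integrals of \eqref{closed} and of $S$ are again Mittag-Leffler functions, so integration by parts gives \eqref{defect} in closed form. All these matrix functions are diagonalized by the discrete Fourier transform. Formula \eqref{closed} also shows that trial solutions are absolutely continuous, and smooth away from the nodes.

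\subsection{Discrete maximum bound principle and variational energy law}

\begin{theorem}\label{thm:mbp}
On every time mesh the scheme \eqref{predict}--\eqref{blend} is well defined, and $\ninf{U(t)}\le1$ for $0\le t\le T$. The same bound holds for all trial solutions used by the scheme.
\end{theorem}
\begin{proof}
Assume inductively that $\ninf G\le3$ on $(0,t_{n-1}]$. Lemma \ref{lem:linear} gives $\ninf{u^{n-1}}\le1$. Hence $\nI{P^k}\le3$, by \eqref{g} for $k=0$ and by rescaling for $k\ge1$. If $\ninf{W_\theta(s_{j-1})}\le1$, the convex combination \eqref{blend} is bounded by $3$ on $(s_{j-1},s_j]$. Induction on $j$ and Lemma \ref{lem:linear} now show that all trial sources are bounded by $3$ and all trial solutions by $1$.

It remains to see that the list in Step 3 contains an admissible source. By \eqref{g},
\begin{align}\label{convex}
g(a)(b-a)-\Phi(b)+\Phi(a)\le-\tfrac12(b-a)^2\quad\text{for }a,b\in[-1,1].
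\end{align}
Put $\mathcal D(w):=\int_{I_n}Pw'\zd t-\Phi(w(t_n))+\Phi(w(t_{n-1}))$. Insert \eqref{blend} into \eqref{defect} and use \eqref{convex} on each $(s_{j-1},s_j]$. This gives, at every grid point,
\begin{align}\label{split}
d_x[Q_\theta]\le(1-\theta_x)\mathcal D_x(W_\theta)-\tfrac12\theta_x\,\chi_x(W_\theta)^2 .
\end{align}
In particular $Q_{\one}$ is admissible.
\end{proof}

Let $V:=G-BU=\partial_t^\alpha U$. This is the scheme's approximation of $-\frac{\delta E}{\delta u}$, and it plays the role of the variable $v^{n-1/2}$ in \cite{LTZ}. The discrete variational energy is
\[
\mathcal E_\alpha^n:=E_h[u^n]+\frac12\big(\Ia\|V\|^2\big)(t_n).
\]

\begin{theorem}\label{thm:energy}
On every time mesh,
\[
\mathcal E_\alpha^n-\mathcal E_\alpha^{n-1}+\frac12\int_{I_n}\omega_\alpha(t)\|V(t)\|^2\zd t\le0\quad\text{for }1\le n\le N .
\]
\end{theorem}
\begin{proof}
By \eqref{Eh}, $\frac{\mathrm d}{\mathrm dt}E_h[U]=\langle BU-g(U),U'\rangle=\langle G-g(U),U'\rangle-\langle V,U'\rangle$. Since $G$ is admissible,
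\begin{align}\label{master}
E_h[u^n]-E_h[u^{n-1}]+\int_{I_n}\langle V,U'\rangle\zd t\le0 .
\end{align}
The functions $V$ and $\|V\|^2$ have bounded variation and are smooth away from finitely many points. Their fractional integrals are therefore absolutely continuous, and $U'=\partial_t\Ia V$. If $\varphi$ is bounded, and smooth near $t$, then writing $\varphi(s)=\varphi(t)-(\varphi(t)-\varphi(s))$ gives Marchaud's formula
\[
(\partial_t\Ia\varphi)(t)=\omega_\alpha(t)\varphi(t)-\int_0^t\omega_\alpha'(t-s)\big(\varphi(t)-\varphi(s)\big)\zd s .
\]
Applying it to $V$ and to $\|V\|^2$, we find for all but finitely many $t$ that
\[
2\langle V,U'\rangle-\partial_t\Ia\|V\|^2=\omega_\alpha(t)\|V(t)\|^2-\int_0^t\omega_\alpha'(t-s)\|V(t)-V(s)\|^2\zd s\ge\omega_\alpha(t)\|V(t)\|^2 .
\]
This is the inequality behind \eqref{VEL} in \cite{LTZ}. Integrating it over $I_n$ and using \eqref{master} proves the theorem.
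\end{proof}

In particular $E_h[u^n]\le E_h[u^0]$. For $\alpha=1$ the theorem reads
\[
E_h[u^n]-E_h[u^{n-1}]+\int_{I_n}\|U'\|^2\zd t\le0,
\]
which is the classical dissipation law.

\section{Error analysis}

In this section $C$ depends only on $p$, $m$ and $T$, unless stated otherwise. It is independent of $h$, $\varepsilon$, $L$, $u^0$, the time mesh and $\alpha\in[q/m,1]$. We set $w_n:=\omega_{1+\alpha}(\tau_n)\le2\tau_n^\alpha$.

\subsection{Accuracy of the limiter}

We first show that on short steps the low order source $Q_{\one}$ is never needed, and that blending changes the source by $O(\beta)$.

\begin{lemma}\label{lem:limiter}
There is $\tau_*\in(0,1]$, depending only on $p$ and $m$, such that for $\tau_n\le\tau_*$
\[
\nI{Q_{\theta^*}-P}\le C\beta\qquad\text{and}\qquad d_x[Q_{\theta^*}]\le0\quad\text{for every }x .
\]
\end{lemma}
\begin{proof}
The constants in this proof depend only on $p$. Write $\theta:=\theta^*$ and $z:=W_\theta-W$. Since $|W_x(s_i)-W_x(s_j)|\le\sqrt q\,\chi_x$, the nodal values of the polynomial $P_x-g(W_x(s_j))$ are bounded by $\rho+4\sqrt q\,\chi_x$. The maximum and the total variation of a polynomial of degree $q$ on $I_n$ are controlled by its nodal values, with constants independent of $\tau_n$. Hence
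\begin{align}\label{poly}
\sup_{I_n}\big|P_x-g(W_x(s_j))\big|+\int_{I_n}|P_x'|\zd t\le C(\rho+\chi_x)\quad\text{for }0\le j\le q .
\end{align}
By \eqref{weights}, $\rho\le\beta$ and $\theta_x\chi_x\le\beta$. So \eqref{blend} and \eqref{poly} give $\nI{Q_\theta-P}\le C\beta+4\nI z$. On the other hand, $\nI z\le w_n\nI{Q_\theta-P}$ by Lemma \ref{lem:linear}. If $w_n\le1/8$, we conclude that
\begin{align}\label{zbound}
\nI{Q_\theta-P}\le C\beta,\qquad \nI z\le Cw_n\beta .
\end{align}

Now fix $x$. If $\chi_x\le\beta$, then $\theta_x=1$ and $d_x[Q_\theta]\le0$ by \eqref{split}. Suppose that $\chi_x>\beta$. Then $\theta_x=\beta/\chi_x$, and the definition of $\beta$ forces
\[
\mathcal D_x(W)=d_x[P]\le\tfrac14\beta\chi_x .
\]
Integrate by parts, using $z(t_{n-1})=0$, and apply \eqref{convex}, \eqref{poly} and \eqref{zbound}. Since $\rho<\chi_x$, we obtain
\[
\mathcal D_x(W_\theta)-\mathcal D_x(W)\le\big(P_x(t_n)-g(W_x(t_n))\big)z_x(t_n)-\int_{I_n}P_x'z_x\zd t\le Cw_n\beta\chi_x .
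\]
Moreover, $\chi_x(z)\le2\sqrt q\,\nI z\le Cw_n\chi_x$, so the Cauchy--Schwarz inequality gives
\[
\chi_x(W_\theta)^2\ge\chi_x^2-2\chi_x\,\chi_x(z)\ge(1-Cw_n)\chi_x^2 .
\]
Inserting the last three displays into \eqref{split} yields
\[
d_x[Q_\theta]\le\big(\tfrac14-\tfrac12+Cw_n\big)\beta\chi_x .
\]
As $w_n\le2\tau_*^{q/m}$, the right side is nonpositive when $\tau_*$ is small enough.
\end{proof}

Next we bound $\beta$ by approximation errors. No lower bound on the speed of the solution is needed, so the bound also holds near equilibria and turning points.

\begin{lemma}\label{lem:level}
We have $\beta\le C\eta$, where $\eta:=\nI{P-g(W)}+\nI{W-\Pi W}$.
\end{lemma}
\begin{proof}
Clearly $\rho\le\eta$. The polynomial $Y:=\Pi W$ agrees with $W$ at both ends of $I_n$. Therefore $\int_{I_n}g(Y)Y'\zd t=\int_{I_n}g(W)W'\zd t$, and integration by parts gives
\[
d[P]=\int_{I_n}\big(P-g(Y)\big)Y'\zd t-\int_{I_n}P'(W-Y)\zd t .
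\]
Since $\nI Y\le C$ and $g$ is locally Lipschitz, $\nI{P-g(Y)}\le C\eta$. Also $\int_{I_n}|Y_x'|\zd t\le C\chi_x$. Together with \eqref{poly}, this shows that $d_x[P]\le C\eta(\eta+\chi_x)$. Thus at each grid point either $\chi_x\le\eta$ or $4d_x[P]/\chi_x\le8C\eta$. The claim follows from \eqref{weights}.
\end{proof}

\subsection{Maximum norm error estimate}

We treat two cases together. The case $\sigma=0$ covers all initial data. In the case $\sigma=\alpha$, the constants may depend in addition on an upper bound for $\ninf{\varepsilon^2D_hu^0}$. Define
\[
\delta(t):=\delta_n:=t_n^\sigma\,(\tau_n/t_n)^p\quad\text{for }t\in I_n .
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:interp}
For $\varphi=u_h$ and for $\varphi=g(u_h)$,
\[
\nI{\varphi-\Pi\varphi}\le C\delta_n,\qquad \nI{\varphi-\varphi(t_{n-1})}\le Ct_n^\sigma\,\tau_n/t_n .
\]
\end{lemma}

\begin{theorem}\label{thm:error}
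On every time mesh,
\[
\max_{0\le t\le T}\ninf{U(t)-u_h(t)}\le C\bar\delta,\qquad\text{where }\ \bar\delta:=\max_{0\le t\le T}(\Ia\delta)(t).
\]
\end{theorem}
\begin{proof}
Let $r(t):=\ninf{G(t)-g(u_h(t))}$, $y(t):=\max_{s\le t}(\Ia r)(s)$ and $y_n:=y(t_n)$. Since $U-u_h=K*(G-g(u_h))$, Lemma \ref{lem:linear} gives $\ninf{U(t)-u_h(t)}\le y(t)$. As $\omega_\alpha$ is nonincreasing, it also gives, for every trial source,
\begin{align}\label{trial}
\nI{W[Q]-u_h}\le y_{n-1}+w_n\nI{Q-g(u_h)} .
\end{align}
We claim that
\begin{align}\label{claim}
r(t)\le C(\delta_n+y_{n-1})\quad\text{for }t\in I_n .
\end{align}
If $\tau_n>\tau_*$, this is immediate from $r\le6$ and $\delta_n\ge\tau_*^{p+1}T^{-p}$.

Let $\tau_n\le\tau_*$. Rescaling changes a polynomial $\tilde P$ at the point $x$ by at most $(\sup_{I_n}|\tilde P_x|-3)_+$. Since $|g(u_h)|\le3$, it follows that $\nI{\mathcal R\tilde P-g(u_h)}\le2\nI{\tilde P-g(u_h)}$. Put $a_k:=\nI{P^k-g(u_h)}$. By \eqref{predict}, \eqref{trial}, Lemma \ref{lem:interp} and the boundedness of $\Pi$,
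\[
a_0\le4y_{n-1}+Ct_n^\sigma\,\tau_n/t_n,\qquad a_k\le C(\delta_n+y_{n-1}+w_na_{k-1}).
\]
Because $\alpha m\ge q$ and $\tau_n\le1$, we have $w_n^m\le2^m\tau_n^q\le C(\tau_n/t_n)^q$. Hence $a_m\le C(\delta_n+y_{n-1})$, and by \eqref{trial} the same bound holds for $\nI{W-u_h}$. Consequently
\[
\eta\le a_m+C\nI{W-u_h}+\nI{u_h-\Pi u_h}\le C(\delta_n+y_{n-1}).
\]
By Lemma \ref{lem:limiter}, $G$ equals $P$ or $Q_{\theta^*}$ on $I_n$. In either case Lemmas \ref{lem:limiter} and \ref{lem:level} give $r\le a_m+C\eta$ there, which proves \eqref{claim}.

From \eqref{claim} we get $\Ia r\le C\bar\delta+C\Ia y$. The right side is nondecreasing because $y$ is, so $y\le C\bar\delta+C\Ia y$. Iterating this inequality gives $y(T)\le C\bar\delta\,\ML_{\alpha,1}(CT^\alpha)$. The last factor is bounded uniformly for $\alpha\in[q/m,1]$.
\end{proof}

\begin{corollary}\label{cor:graded}
Suppose that $\tau_n\le\tau\,t_n^{1-1/\gamma}$ for all $n$, where $\tau>0$ and $\gamma\ge p/(\alpha+\sigma)$, with strict inequality if $\alpha=1$. Put $\nu:=\max\{0,p/\gamma-\sigma\}<1$. Then
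\[
\max_{0\le t\le T}\ninf{U(t)-u_h(t)}\le C\,\Gamma(1-\nu)\,\tau^p .
\]
In particular, the error is $O(N^{-p})$ on the graded mesh $t_n=T(n/N)^\gamma$.
\end{corollary}
\begin{proof}
We have $\delta(t)\le C\tau^pt^{-\nu}$, $\nu\le\alpha$ and $\Ia t^{-\nu}=\Gamma(1-\nu)\,\omega_{1+\alpha-\nu}(t)$. The graded mesh satisfies the hypothesis with $\tau=\gamma T^{1/\gamma}/N$.
\end{proof}

Estimate \eqref{claim} also shows that $V$ differs from the exact negative energy gradient $g(U)-BU$ by at most $C(\delta_n+\bar\delta)$ on $I_n$.

The spatial error is handled in the usual way. Let $u$ solve \eqref{TFAC}, with $|u|\le1$ and $u\in C([0,T];C^4)$, and let $u^0$ be the restriction of $u(0)$ to the grid. Then $u$ satisfies \eqref{semi} up to a residual bounded by $C\varepsilon^2h^2\|u(t)\|_{C^4}$. Lemma \ref{lem:linear} and the iteration used above give
\begin{align}\label{space}
\max_{0\le t\le T}\ninf{u(t)-u_h(t)}\le C\varepsilon^2h^2\max_{0\le t\le T}\|u(t)\|_{C^4}.
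\end{align}

\section{Failure of the original energy dissipation law}

One would like Theorem \ref{thm:energy} to hold without the memory term. We show that this is impossible for $0<\alpha<1$. The idea is to steer a solution towards the saddle point $u=0$, which it approaches at the slow rate $t^{-\alpha}$. Its spatial mean is an unstable mode and contributes a negative amount of order $t^{-2\alpha}$ to the energy. An exponentially small change of the initial mean removes this contribution around a chosen time $T$, during which the stable modes hardly move.

In this section constants may depend on $\alpha$, $\varepsilon$ and $L$, but not on $T$ or on the amplitude $a$ introduced below.

\subsection{The linearized problem}

For real $\lambda$, let $S_\lambda(t):=\ML_{\alpha,1}(-\lambda t^\alpha)$ and $K_\lambda(t):=t^{\alpha-1}\ML_{\alpha,\alpha}(-\lambda t^\alpha)$, so that $S_\lambda'=-\lambda K_\lambda$. The Laplace transform of $S_\lambda$ is $z^{\alpha-1}/(z^\alpha+\lambda)$. Collapsing the inversion contour onto the negative axis gives the standard representations (see \cite{GKMR})
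\[
S_1=R_+,\qquad S_{-1}(t)=\frac{e^t}\alpha-R_-(t),\qquad
R_\pm(t):=\frac{\sin\alpha\pi}\pi\int_0^\infty\frac{e^{-rt}\,r^{\alpha-1}\zd r}{r^{2\alpha}\pm2r^\alpha\cos\alpha\pi+1}.
\]
We write $R:=R_-$. The denominators are at least $\sin^2\alpha\pi$, and the integrals converge at $t=0$. Hence $R_\pm$ are positive and decreasing, $R_\pm(t)\le C(1+t)^{-\alpha}$, and $R_\pm(t)\sim\omega_{1-\alpha}(t)$ as $t\to\infty$. Also, $|R_\pm'|$ is integrable on $(0,\infty)$ and bounded by $Ct^{-1-\alpha}$. Splitting the integral at $t/2$, we deduce that
\begin{align}\label{conv}
\int_0^t|R_\pm'(t-s)|(1+s)^{-3\alpha}\zd s\le C(1+t)^{-2\alpha}.
\end{align}
For $\lambda\ge1$, Pollard's theorem and the identity $S_\lambda(t)=S_1(\lambda^{1/\alpha}t)$ give
\begin{align}\label{stable}
0<S_\lambda\le R_+,\qquad 0<K_\lambda\le K_1=|R_+'|,\qquad S_\lambda(t)\sim\lambda^{-1}\omega_{1-\alpha}(t)\quad(t\to\infty).
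\end{align}

Let $\xi$ be the least positive multiple of $2\pi/L$ with $\varepsilon^2\xi^2\ge2$. Let $X$ be the space of functions $w=\sum_{j\in\mathbb Z}w_je^{\mathrm ij\xi x_1}$ with real coefficients $w_j=w_{-j}$ and finite norm
\[
|w|_X:=\sum_j(1+|j|)^4|w_j| .
\]
It is a Banach algebra embedded in $C^4$. On the $j$th mode, $-\varepsilon^2\Delta-1$ has the eigenvalue $\lambda_j:=\varepsilon^2\xi^2j^2-1$. Thus $\lambda_0=-1$, and $\lambda_j\ge1$ for $j\ne0$.

For $T\ge1$ and $b\in C([0,T];X)$, set $\|b\|_{(k)}:=\max_{t\le T}(1+t)^{k\alpha}|b(t)|_X$ and
\[
J[b]:=\int_0^Te^{-s}b_0(s)\zd s,\qquad c[b]:=\big(1+\alpha e^{-T}R(T)\big)J[b].
\]
Let $\mathcal Lb$ be the solution $w$ of
\[
\partial_t^\alpha w=\varepsilon^2\Delta w+w-b,\qquad w(0)\equiv c[b].
\]
As in the Lyapunov--Perron method, the initial value is chosen to control the growing mode.

\begin{lemma}\label{lem:LP}
The linear operator $\mathcal L$ maps $C([0,T];X)$ into itself, $\|\mathcal Lb\|_{(1)}\le C\|b\|_{(3)}$, and
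\begin{align}\label{LP}
\Big|(\mathcal Lb)(t)+J[b]\big(R(t)-R(T)e^{t-T}\big)\Big|_X\le C\|b\|_{(3)}(1+t)^{-2\alpha}\quad\text{for }0\le t\le T .
\end{align}
\end{lemma}
\begin{proof}
Write $w=\mathcal Lb$, $J=J[b]$ and $c=c[b]$. For $j\ne0$ we have $w_j=-K_{\lambda_j}*b_j$. By \eqref{stable}, the sum of these modes is continuous in $X$, with norm at most $K_1*|b|_X$. By \eqref{conv}, this is bounded by the right side of \eqref{LP}.

For the mean, $K_{-1}=e^t/\alpha-R'$ gives
\[
w_0(t)=cS_{-1}(t)-(K_{-1}*b_0)(t)=JR(T)e^{t-T}-cR(t)+\frac1\alpha\int_t^Te^{t-s}b_0(s)\zd s+(R'*b_0)(t).
\]
The last two terms are bounded by the right side of \eqref{LP}. So is $(c-J)R(t)$, because $|J|\le\|b\|_{(3)}$ and $R(T)\le R(t)$. This proves \eqref{LP}. The bound on $\|\mathcal Lb\|_{(1)}$ follows, since $0\le R(t)-R(T)e^{t-T}\le R(t)$.
\end{proof}

\subsection{A solution whose energy increases}

\begin{theorem}\label{thm:counter}
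Let $0<\alpha<1$ and $\varepsilon,L>0$. There are $a_0,c_0>0$ with the following property. For every $a\in(0,a_0]$ and all sufficiently large $T$, there is a number $c$ with $0<c\le Ca^3$ such that the solution of \eqref{TFAC} with
\[
u(\mathbf x,0)=c+a(\cos\xi x_1+\cos2\xi x_1)
\]
belongs to $C([0,T];C^4)$, is bounded by $1$, and satisfies
\[
E[u](T)-E[u](T-\sqrt T)\ge c_0\,a^6\,T^{-2\alpha}>0 .
\]
\end{theorem}
\begin{proof}
The function $z(t):=S_{\lambda_1}(t)\cos\xi x_1+S_{\lambda_2}(t)\cos2\xi x_1$ solves $\partial_t^\alpha z=\varepsilon^2\Delta z+z$, and $\|z\|_{(1)}\le C_1$ by \eqref{stable}. Since $X$ is a Banach algebra,
\begin{align}\label{cubic}
\|u^3-v^3\|_{(3)}\le3\max\{\|u\|_{(1)},\|v\|_{(1)}\}^2\,\|u-v\|_{(1)} .
\end{align}
By Lemma \ref{lem:LP}, the map $u\mapsto az+\mathcal L(u^3)$ is therefore a contraction of the ball $\|u\|_{(1)}\le2C_1a$ for $a\le a_0$, with $a_0$ independent of $T$. Its fixed point $u$ satisfies \eqref{TFAC} mode by mode. As $u\in C([0,T];C^4)$, it is the solution of \eqref{TFAC} with the stated initial value, where $c=c[u^3]$. For small $a_0$ we have $|u|\le1$.

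We next bound $J:=J[u^3]$ from below. We have $\|u-az\|_{(1)}\le Ca^3$, so $\|u^3-a^3z^3\|_{(3)}\le Ca^5$ by \eqref{cubic}. The spatial mean of $z^3$ is $\frac34S_{\lambda_1}^2S_{\lambda_2}>0$. After decreasing $a_0$, we obtain for all $T\ge1$
\begin{align}\label{Jlow}
Ca^3\ge J\ge\frac34a^3\int_0^1e^{-s}S_{\lambda_1}(s)^2S_{\lambda_2}(s)\zd s-Ca^5\ge c_1a^3,\qquad c_1>0 .
\end{align}
In particular $0<c\le Ca^3$.

Now fix $a$ and let $T\to\infty$. Put $T_1:=T-\sqrt T$, $\omega:=\omega_{1-\alpha}(T)$ and $\psi:=\lambda_1^{-1}\cos\xi x_1+\lambda_2^{-1}\cos2\xi x_1$. Since $T_1/T\to1$ and $e^{T_1-T}\to0$, formulas \eqref{stable} and \eqref{LP} give, in the norm of $X$,
\[
u(T_1)=\omega\,(a\psi-J)+o(\omega),\qquad u(T)=\omega\,a\psi+o(\omega).
\]
For $w\in X$,
\[
E[w]=\frac{L^2}4+\frac{L^2}2\sum_j\lambda_jw_j^2+\frac14\int_\Omega w^4\zd\mathbf x ,
\]
and the quadratic form is continuous on $X$. At both times the quartic term is $O(\omega^4)$. The function $\psi$ has mean zero and $\lambda_0=-1$, so
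\[
E[u](T)-E[u](T_1)=\tfrac12L^2J^2\omega^2+o(\omega^2).
\]
Together with \eqref{Jlow}, this proves the theorem.
\end{proof}

\begin{corollary}\label{cor:noscheme}
Fix $T$ and an initial value as in Theorem \ref{thm:counter}, and fix a sufficiently small $h$. Consider any time discretization of \eqref{semi} for which $\max_n\ninf{u^n-u_h(t_n)}\to0$ along a sequence of meshes with $\max_n\tau_n\to0$. Then on all sufficiently fine meshes of the sequence, $E_h[u^n]>E_h[u^{n-1}]$ for some $n$.
\end{corollary}
\begin{proof}
By \eqref{space}, the first difference quotients of $u_h$ and $u$ differ by $O(h)$. Hence $E_h[u_h(t)]\to E[u](t)$ as $h\to0$, and $E_h[u_h(T)]>E_h[u_h(T-\sqrt T)]$ for small $h$. For fixed $h$, the functions $E_h$ and $u_h$ are continuous. So the strict inequality passes to the numerical values at $T$ and at the mesh point nearest to $T-\sqrt T$.
\end{proof}

\section{Concluding remarks}

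For the TFAC equation, the maximum bound principle and the variational energy law can be preserved together, at any order and on any time mesh. Dissipation of the original energy is attained at $\alpha=1$ and is impossible for $\alpha<1$. The results are theoretical, and we have not tested the scheme numerically. Two questions remain.
\begin{itemize}
\item The scheme uses exact Mittag-Leffler functions of $B$ and about $(p-1)/\alpha$ prediction sweeps, so a step costs more than an L1 step. Can the same theorems be proved for a method that uses only a few elliptic solves per step?
\item The energy increase in Theorem \ref{thm:counter} is small and occurs near a saddle point. Which classes of initial data give a monotone original energy?
\end{itemize}

\appendix
\section{Uniform time regularity}\label{app}

Let $\vartheta:=t\partial_t$.

\begin{lemma}\label{lem:kernel}
For each $l\ge0$, we have $\ninf{\vartheta^lS(t)}\le C_l$ and $\ninf{\vartheta^lK(t)}\le C_l\,\omega_\alpha(t)$, where $C_l$ depends only on $l$.
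\end{lemma}
\begin{proof}
Let $Z$ be the cyclic shift in one coordinate direction, and let $\pi_j:=e^{-s}s^j/j!$ be the Poisson weights, which have mean and variance $s$. Then
\[
(I-Z)e^{-s(I-Z)}=\sum_{j\ge0}\pi_j\,(1-j/s)\,Z^j ,
\]
and by the Cauchy--Schwarz inequality this matrix has maximum norm at most $s^{-1/2}$. The second difference $A:=2I-Z-Z^{-1}$ is both the sum and the product of $I-Z$ and $I-Z^{-1}$. Hence $\ninf{sAe^{-sA}}\le1$.

The matrix $B$ is the sum of $3I$ and positive multiples of two such matrices. The three summands commute and generate contraction semigroups. Therefore $\ninf{sBe^{-sB}}\le3$, and so $\ninf{(sB)^le^{-sB}}\le(3l)^l$ for $l\ge1$. Now differentiate \eqref{subord}, noting that $\vartheta$ acts on functions of $s=rt^\alpha$ as $\alpha s\partial_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
We first check differentiability by the usual scaling argument. For $\lambda>0$, the function $v_\lambda(t):=u_h(\lambda t)$ depends continuously on $\lambda$ in $C[0,T]$ and solves
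\[
v_\lambda+\lambda^\alpha\Ia\big(Bv_\lambda-g(v_\lambda)\big)=u^0 .
\]
The left side is smooth in $(\lambda,v_\lambda)$. Its derivative in $v_\lambda$ is the identity plus a weakly singular Volterra operator, and is thus invertible. By the implicit function theorem, $\lambda\mapsto v_\lambda$ is smooth. Hence $\vartheta^lu_h=(\lambda\partial_\lambda)^lv_\lambda|_{\lambda=1}$ exists and is continuous on $[0,T]$ for every $l$.

We now prove by induction on $l$ that
\begin{align}\label{reg}
\ninf{\vartheta^lu_h(t)}+\ninf{\vartheta^lg(u_h(t))}\le Ct^\sigma\quad\text{for }1\le l\le p .
\end{align}
Write $(K*g(u_h))(t)=\int_0^1tK(t(1-r))\,g(u_h(tr))\zd r$. Leibniz's rule gives
\[
\vartheta^lu_h=\vartheta^lS\,u^0+\sum_{j=0}^l\binom lj\big[(1+\vartheta)^jK\big]*\vartheta^{l-j}g(u_h).
\]
By Lemma \ref{lem:kernel}, the first term is bounded by $C$. Since $\vartheta S=-tKB$, it is also bounded by $Ct^\alpha\ninf{Bu^0}$. Next, $\vartheta^lg(u_h)-g'(u_h)\vartheta^lu_h$ is a polynomial in $u_h,\dots,\vartheta^{l-1}u_h$, and each of its terms contains a factor $\vartheta^ju_h$ with $1\le j<l$. The induction hypothesis and Lemmas \ref{lem:linear} and \ref{lem:kernel} therefore give
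\[
\ninf{\vartheta^lu_h(t)}\le Ct^\sigma+4\big(\Ia\ninf{\vartheta^lu_h}\big)(t).
\]
Iteration yields $\ninf{\vartheta^lu_h(t)}\le Ct^\sigma\,\ML_{\alpha,1}(4T^\alpha)$, and \eqref{reg} follows.

Let $\varphi$ be $u_h$ or $g(u_h)$. By \eqref{reg}, $\ninf{\varphi^{(l)}(t)}\le Ct^{\sigma-l}$ for $1\le l\le p$. Also $\ninf{\varphi(t)-\varphi(0)}\le Ct^\sigma$, by boundedness if $\sigma=0$ and by integration if $\sigma=\alpha$. If $t_{n-1}\ge t_n/2$, the two claims follow from the interpolation remainder formula and the mean value theorem. Otherwise $\tau_n/t_n>1/2$, and both left sides are at most $Ct_n^\sigma$, because $\Pi$ is bounded and reproduces constants.
\end{proof}

\end{document}
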